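# A short proof of the lower bounds for Multiway Cut and Shortest Cut Graph on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad, Colin de Verdière, Marx and de Mesmay proved almost tight lower bounds for Shortest Cut Graph and Multiway Cut on surfaces. We prove both theorems directly from 3SAT and Clique. One construction serves both problems: straight segments drawn perpendicular to the sides of equilateral triangles. It works because the distances from a point in such a triangle to the three sides have constant sum (Viviani's theorem). The proof needs no cross gadgets, expanders or treewidth. It also covers three terminals, and it reduces the loss in the exponent from log(g+t) to log(g+2).

## 1. Introduction

Surfaces are closed, connected and orientable, and logarithms are to base 2. Graphs are unweighted, and n is the number of vertices plus edges. As in [3], loops and parallel edges are allowed; they can be removed by subdivision.

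- **Multiway Cut.** Given a graph, a set of terminal vertices and an integer λ, can the terminals be pairwise disconnected by deleting at most λ edges?
- **Shortest Cut Graph.** Given a graph cellularly embedded on a surface and an integer λ, is there a *cut graph* with at most λ edges? A cut graph is a subgraph whose complement in the surface is an open disk.

### Previous results

Let g be the genus and t the number of terminals. Shortest Cut Graph can be solved in time $n^{O(g)}$ [8], and Multiway Cut in time $f(g,t)\,n^{O(\sqrt{g^2+gt+t})}$ [4]. Cohen-Addad, Colin de Verdière, Marx and de Mesmay [3] proved the following, where α > 0 is a universal constant.

**(A)** Shortest Cut Graph is W[1]-hard parameterized by g. Under the Exponential Time Hypothesis (ETH), for every fixed g ≥ 0, it cannot be solved in time $O(n^{\alpha(g+1)/\log(g+2)})$ on surfaces of genus at most g.

**(B)** Under ETH, for every fixed g ≥ 0 and t ≥ 4, Multiway Cut with genus at most g and at most t terminals cannot be solved in time $O(n^{\alpha\sqrt{g^2+gt+t}/\log(g+t)})$.

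Marx [16] had earlier proved a tight bound for planar Multiway Cut. Focke, Hörsch, Li and Marx [9] extended (B) to t = 3.

The proof in [3] imports two substantial results of Marx: the cross gadget [16] and an embedding theorem for graphs of large treewidth [15]. It adds expanders, a tiling problem, a separator argument for blown-up expanders, and three separate gadget reductions. The lower bound for sparse constraint satisfaction from [15] has since been given simpler proofs [14, 5]. I know of no earlier proof of (A) or (B) that avoids the cross gadget.

### What is new

Put
$$\Phi(g,t)=\frac{\sqrt{g^2+gt+t}}{\log(g+2)}.$$

**Theorem 1.** Shortest Cut Graph and three-terminal Multiway Cut are W[1]-hard parameterized by the genus. Moreover, there is an absolute constant c such that the following hold for all fixed g ≥ 0, t ≥ 3 and β ≥ 1.

1. If Multiway Cut with genus at most g and at most t terminals can be solved in time $O(n^\beta)$, then 3SAT with m clauses can be solved in time $O(2^{c\beta m/\Phi(g,t)})$.
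2. If Shortest Cut Graph with genus at most g can be solved in time $O(n^\beta)$, then 3SAT with m clauses can be solved in time $O(2^{c\beta m/\Phi(g,3)})$.

**Corollary 2.** Under ETH there is α > 0 such that, for all fixed g ≥ 0 and t ≥ 3, these two problems cannot be solved in time $O(n^{\alpha\Phi(g,t)})$ and $O(n^{\alpha\Phi(g,3)})$, respectively.

*Proof.* By the sparsification lemma [13], ETH gives an ε > 0 such that 3SAT has no $O(2^{\varepsilon m})$ algorithm. Take α = ε/c and apply Theorem 1 with β = αΦ. Exponents below 1 are excluded, as in [3], by the convention that an algorithm reads its input. ∎

Since Φ(g,3) ≥ (g+1)/log(g+2) and log(g+2) ≤ log(g+t), we obtain (A) and (B) in full. For every fixed g the exponent is now Ω(√t), which matches [4] and includes the planar exponent of [16].

The main contribution is the proof. Section 2 replaces the cross gadget, Section 3 applies the replacement to both problems, and Section 4 replaces the expander and treewidth arguments by a count. Theorem 1 uses only the W[1]-hardness of Clique [6] and textbook surface topology.

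**The status of ETH.** A refutation of ETH was announced in October 2026 [18]; see also [17]. If it is correct, all statements that assume ETH hold vacuously. We make no use of it. Theorem 1 is unconditional, and Section 5 also derives a lower bound from a weaker hypothesis that remains open.

**Borrowed ideas.** Representing variables by connected sets with small overlap comes from [15]. Using a switching network instead of an expander comes from [5], and routing through intermediate hubs from [21]. Replacing vertices by grids comes from [11, 3]. The handle added in Section 3 is dual to a step in [3]. Encoding a zero sum by three concurrent lines is familiar from 3SUM reductions [10], and our list problem resembles Planar Arc Supply [1].

## 2. The needle graph

A *triangulation* is a surface made of triangles whose sides are glued in pairs, never two sides of the same triangle. It may have loops and parallel edges.

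In a *list triangulation*, each directed edge e has a nonempty list L(e) of integers in [−N, N], where N is a positive integer. The reversed edge $\bar e$ has the list −L(e). A *solution* chooses values f(e) ∈ L(e), with $f(\bar e)=-f(e)$, that sum to zero around every triangle.

Fix a list triangulation $\mathcal T$ with F triangles. Make every triangle equilateral with inradius 13N.

### Coordinates

Consider a triangle with sides $e_1,e_2,e_3$, directed and numbered counterclockwise. Put the origin at its centre, and let $s_i$ be the unit vector along $e_i$. For a point p in the triangle, let $x_i(p)=\langle p,s_i\rangle/\sqrt3$, and let $h_i(p)$ be the distance from p to $e_i$.

We have $s_1+s_2+s_3=0$. The inward unit normal of $e_i$ is $(s_{i+1}-s_{i+2})/\sqrt3$, with indices modulo 3. Hence
$$x_1+x_2+x_3=0,\qquad h_i=13N+x_{i+1}-x_{i+2},\qquad h_1+h_2+h_3=39N. \tag{1}$$
The last identity is Viviani's theorem.

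### Construction

In every triangle, for each side $e_i$ and each $a\in L(e_i)$, draw the *needle*
$$\{p : x_i(p)=a,\ 0\le h_i(p)\le 16N\}.$$
It is perpendicular to $e_i$. It starts at a point of $e_i$, its *foot*, within distance $\sqrt3N$ of the midpoint. It ends within distance $\sqrt{12}N$ of the centre. So it lies in the interior of the triangle except for its foot. Since $L(\bar e)=-L(e)$, the two triangles at an edge have the same feet on it.

Needles from the same side are disjoint. Needles from different sides always cross. Indeed, their lines meet at a point with coordinates a, b, −a−b in some order, and by (1) each $h_i$ is an integer in [10N, 16N] there.

Divide every needle into 16N edges of unit length. All crossings are at division points, so the needles form an embedded graph G of size O(FN²). Call the first 10N edges of a needle its *stem*. The feet and the inner vertices of stems have degree 2 in G. Put
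$$\lambda=39NF.$$

### Webs

A *tripod* in a triangle consists of three paths of G inside it that lead from a common vertex to feet on the three sides and are otherwise disjoint. Feet have degree 1 within a triangle. Therefore any connected subgraph within a triangle that contains a foot on each side contains a tripod ending at these feet.

A *web* is obtained by choosing one foot on every edge of $\mathcal T$ and, in every triangle, a tripod ending at the chosen feet. A web is a drawing of the dual graph of $\mathcal T$. So **each face of a web is an open disk containing exactly one vertex of $\mathcal T$.**

The lists are nonempty, so the part of G in each triangle is connected. Thus G is connected and contains a web. A connected graph with a cellularly embedded subgraph is cellularly embedded. Hence G is cellularly embedded, and the vertices of $\mathcal T$ lie in distinct faces of G.

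Call a subgraph of G *blocking* if it meets every curve that is homotopic, with fixed endpoints, to an edge of $\mathcal T$. All curves may be taken piecewise linear.

**Lemma 3.**

1. If $\mathcal T$ has a solution, then G contains a web with λ edges.
2. If G has a blocking subgraph with at most λ edges, then $\mathcal T$ has a solution.

*Proof.* (1) Let f be a solution. In each triangle, the three needles $x_i=f(e_i)$ pass through a common point p, because the three values sum to zero. Their parts between p and the feet form a tripod with $h_1(p)+h_2(p)+h_3(p)=39N$ edges. These tripods form a web.

(2) Let C be an inclusion-minimal blocking subgraph with at most λ edges. A curve can be pushed off an isolated vertex, and off a pendant edge over its free end. So C has no vertex of degree 0 or 1. Consequently, if C contains a foot, it contains both stems at that foot. Also, C meets every edge of $\mathcal T$, necessarily in a foot.

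Fix a triangle Δ, and let $C_\Delta$ be the part of C in Δ. If $C_\Delta$ contains four or more feet, their stems give it at least 40N edges.

Otherwise $C_\Delta$ contains exactly one foot $q_i$ on each side $e_i$. Suppose that the component of $q_i$ in $C_\Delta$ contains no other foot. Then it touches the boundary of Δ only at $q_i$. Follow $e_i$, but detour around this component inside Δ, along the boundary of a thin neighbourhood of it. The resulting curve avoids C and is homotopic to $e_i$, a contradiction.

So each of the three feet shares its component with another, and hence all three lie in one component. This component contains a tripod, say with centre p. Edges have unit length, so $C_\Delta$ has at least
$$|pq_1|+|pq_2|+|pq_3|\ \ge\ h_1(p)+h_2(p)+h_3(p)=39N$$
edges. If it has exactly 39N, then each $q_i$ is the orthogonal projection of p onto $e_i$, and
$$x_1(q_1)+x_2(q_2)+x_3(q_3)=x_1(p)+x_2(p)+x_3(p)=0. \tag{2}$$

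Thus every triangle contains at least 39N edges of C. The total is at most 39NF, so every triangle contains exactly 39N. Hence C has exactly one foot on each edge of $\mathcal T$, and by (2) the corresponding list values form a solution. ∎

## 3. From constraints to cuts

A *constraint satisfaction problem* (CSP) on a graph H has a finite domain $D_v$ for each vertex v and a relation $R_e\subseteq D_u\times D_v$ for each edge e = uv. It asks for values $\varphi(v)\in D_v$ that satisfy all the relations. We assume that all domains and relations are nonempty, since otherwise the instance can be rejected at once.

**Proposition 4.** Let H be a connected bipartite graph with E ≥ 1 edges, given with a cellular embedding of genus γ. A CSP on H with domains of size at most Q can be transformed in polynomial time into an equivalent instance, of size O(EQ⁴), of each of the following:

- **(a)** Multiway Cut with genus at most γ and at most E+2 terminals;
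- **(b)** Multiway Cut with genus at most E and three terminals;
- **(c)** Shortest Cut Graph with genus at most E+1.

*Proof.* Let A and B be the two sides of H. Rename the values so that
$$D_u\subseteq\{0,1,\dots,Q-1\}\ \ (u\in A),\qquad D_v\subseteq\{0,Q,\dots,(Q-1)Q\}\ \ (v\in B).$$
For $a\in D_u$ and $b\in D_v$, the difference b−a now determines the pair (a,b).

Put a new vertex in every face of H, and join it by a *spoke* to each corner of that face. This gives a triangulation $\mathcal T$ with 2E triangles and, by Euler's formula, V = E+2−2γ vertices. Its vertices are properly coloured by three classes: A, B and the new vertices. Take N = Q² and assign lists as follows.

- A spoke directed into a vertex v of H has the list $D_v$.
- An edge e of H directed from A to B has the list $\{b-a:(a,b)\in R_e\}$.

*The CSP is satisfiable if and only if $\mathcal T$ has a solution.* Given a satisfying φ, put φ(v) on every spoke into v, and put φ(v)−φ(u) on every edge from u ∈ A to v ∈ B. This is a solution.

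Conversely, let f be a solution, and let e be an edge from u ∈ A to v ∈ B. In either triangle at e, the spokes into u and v have values a and b with b−a = f(e). The difference determines the pair. So $(a,b)\in R_e$, and both triangles at e give the same pair. Around a vertex v of H, spokes alternate with edges of H. Hence all spokes into v have the same value φ(v), and φ satisfies the CSP.

**(a)** Build the needle graph G of $\mathcal T$ and its dual $G^*$. The terminals are the V faces of G that contain vertices of $\mathcal T$, and the budget is λ. By duality, deleting the edges dual to an edge set C disconnects two terminals exactly when C meets every curve between the corresponding vertices of $\mathcal T$.

A web therefore gives a multiway cut. Conversely, every multiway cut gives a blocking subgraph, because each edge of $\mathcal T$ has distinct endpoints. Lemma 3 proves the equivalence.

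**(b)** In the instance from (a), identify all terminals of the same colour. Identifying two vertices raises the genus by at most one: add a handle carrying an edge between them, and contract that edge. So the genus is at most γ+V−3 ≤ E.

A web still gives a multiway cut. A multiway cut still gives a blocking subgraph, because the endpoints of each edge of $\mathcal T$ have different colours. Lemma 3 applies again.

**(c)** We first modify $\mathcal T$ so that it has one vertex. Suppose that an edge e goes from u to v ≠ u. Unglue the two triangles at e. Take a square with bottom side $pq$ and top side $p'q'$, cut into two triangles by the diagonal $pq'$. Glue its bottom and top to the two freed sides, with $p,p'$ at u and $q,q'$ at v. Glue its left side $pp'$ to its right side $qq'$.

The result is an orientable triangulation in which u and v have merged. It has three more edges and two more triangles, so its genus is larger by one. Give the list {0} to $pp'=qq'$, and the list L(e) to each of $pq$, $pq'$ and $p'q'$. The two new triangles say exactly that these last three edges have equal values. So solvability is unchanged.

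After V−1 such steps we have one vertex, O(E) triangles, and genus γ+V−1 ≤ E+1. Output the needle graph G of this triangulation and its budget λ.

A web now has a single face, so it is a cut graph. By Lemma 3, it remains to show that every cut graph is blocking. A closed curve avoiding a cut graph lies in a disk, so it suffices to show that no edge of the triangulation is contractible.

Each edge is a simple closed curve, and a contractible simple closed curve bounds a disk [7]. Such a disk would consist of r ≥ 1 triangles, (3r+1)/2 edges and one vertex. Its Euler characteristic would be (1−r)/2, whereas that of a disk is 1. ∎

## 4. From 3SAT to constraints

**Lemma 5.** Let $k=2^d$ with d ≥ 0, let δ ≥ 2 be even, and put K = kδ. There is a connected bipartite graph H with at most 2kδ² edges, cellularly embedded with genus at most k−1, that has the following property. Every 3SAT formula with m clauses is equivalent to a CSP on H with domains of size at most Q, where
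$$\log Q=O\big((d+1)m/K+K^5\big).$$
The implied constant is absolute. The embedded graph and the CSP can be built in time polynomial in m and Q.

*Proof.* **The graph.** Take k squares, indexed by the binary words of length d, and divide each into δ×δ *cells*. The vertices of H are the cells, and H has one edge for each side shared by two cells. If d = 0, then H is the ordinary grid, embedded in the sphere.

If d ≥ 1, we first glue the squares in the pattern of the de Bruijn graph [2]. Let σ move the first bit of a word to the end, and let τ do the same and also flip that bit. Both maps are permutations. Glue, by translations, the right side of square w to the left side of square σ(w), and the top of square w to the bottom of square τ(w).

For words i and j and 0 ≤ r ≤ d, let $w_r(i,j)$ consist of bits r+1, …, r+d of the concatenation ij. The sequence $w_0(i,j),\dots,w_d(i,j)$ leads from i to j, and each step applies σ or τ.

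So for d ≥ 1 the squares form a connected orientable surface. It has k faces, 2k edges and at least one vertex, so its genus is at most (k+1)/2 < k. The graph H is dual to the subdivision into cells, so it is connected and cellularly embedded.

In all cases H has at most 2kδ² edges. Since δ is even, giving every square the same chessboard colouring shows that H is bipartite.

**Crosses.** Let X(w,ℓ) be the set of cells in row ℓ or column ℓ of square w. There are K such *crosses*, and they have three evident properties.

- Each cross is connected, and each cell lies in at most two crosses.
- Any two crosses of the same square intersect.
- For d ≥ 1, an edge of H joins X(w,ℓ) to each of X(σ(w),ℓ) and X(τ(w),ℓ).

**Homes and hubs.** Replace every occurrence of a variable by a new variable, and link the copies of each old variable by a cycle of implications [20]. There are now m′ ≤ 4m clauses, and each variable occurs in at most three of them.

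Give each clause a *home* (i,ℓ), the index of a cross, so that each home receives at most ⌈m′/K⌉ clauses. The *type* of a variable is the set of homes of the clauses containing it. There are at most K³ types.

Give each variable a *hub* $j\in\{0,1\}^d$, distributing the variables of each type as evenly as possible among the k hubs. A given home belongs to the types of at most 3⌈m′/K⌉ variables. So the number of variables that have a given home in their type and have a given hub is at most
$$\mu=\frac{3\lceil m'/K\rceil}{k}+K^3.$$

**Routing.** For a variable y with hub j, let $B_y$ be the union of the crosses
$$X(w_r(i,j),\ell),\qquad (i,\ell)\text{ in the type of }y,\quad 0\le r\le d.$$
For each home (i,ℓ), these crosses form a connected chain from X(i,ℓ) to X(j,ℓ). The chains meet in square j. So $B_y$ is connected, and it contains the home cross of every clause containing y.

Fix a cross X(w,ℓ). For each r, the equation $w_r(i,j)=w$ fixes d of the 2d bits of ij, so it has exactly k solutions (i,j). Hence the cross is used by at most (d+1)kμ variables. Every cell therefore lies in at most
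$$2(d+1)k\mu=O\big((d+1)m/K+K^5\big)$$
of the sets $B_y$. Put $Q=2^{2(d+1)k\mu}$.

**The CSP.** For a cell v, let $Y_v=\{y:v\in B_y\}$. The domain of v consists of the truth assignments to $Y_v$ that satisfy every clause whose variables all lie in $Y_v$. Adjacent cells must agree on their common variables.

A satisfying assignment of the formula restricts to a solution of the CSP. Conversely, a solution of the CSP gives each variable y a single value, because $B_y$ is connected. These values satisfy every clause, because each clause is checked on its home cross. ∎

## 5. Proof of Theorem 1

**W[1]-hardness.** Finding a clique of size r in a graph Γ is a CSP on $K_{r,r}$. Give the vertices $u_1,\dots,u_r,v_1,\dots,v_r$ the domain V(Γ). Require the values of $u_i$ and $v_j$ to be equal if i = j, and adjacent in Γ otherwise. Embed $K_{r,r}$ using any rotation system. Parts (b) and (c) of Proposition 4 give, in polynomial time, equivalent instances of genus at most r²+1.

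**Running times.** For Shortest Cut Graph, set t = 3. Let M = max(g,t), so that g²+gt+t ≤ 2(g+1)M.

If M < 16, then Φ(g,t) < 22. Exhaustive search solves 3SAT in time $O(2^{4m})$, so any c ≥ 88 works.

Now let M ≥ 16. Let $k=2^d$ be the largest power of two not exceeding min(g+1, M/16). Let δ be the largest even integer not exceeding $\sqrt{M/(4k)}$; note that δ ≥ 2. Then
$$k\ge\frac{g+1}{64},\qquad \delta\ge\frac14\sqrt{M/k},\qquad d+1\le 2\log(g+2).$$
Therefore
$$\frac{k\delta}{d+1}\ \ge\ \frac{\sqrt{(g+1)M}}{64\log(g+2)}\ \ge\ \frac{\Phi(g,t)}{100}.$$

Lemma 5 turns a formula with m clauses into a CSP on an embedded graph of genus at most k−1 ≤ g, with E ≤ 2kδ² ≤ M/2 edges. Since kδ ≤ M, its domain bound satisfies
$$\log Q=O\big(m/\Phi(g,t)+M^5\big). \tag{3}$$

We have E+2 ≤ M. Apply Proposition 4 as follows.

- For Multiway Cut with M = t, use (a).
- For Multiway Cut with M = g, use (b).
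- For Shortest Cut Graph, where M = g, use (c).

In each case we obtain an equivalent instance of size n = O(MQ⁴) and genus at most g. In the first two cases it has at most t terminals.

Building the instance and running the assumed algorithm takes time $(mMQ)^{O(1)}+O(n^\beta)$. Here g, t and β ≥ 1 are fixed. By (3), this time is $O(2^{c\beta m/\Phi(g,t)})$ for an absolute constant c. ∎

### A consequence without ETH

The reduction is uniform in g, so g may grow with m. The Satisfiability Hypothesis (SH) of Stearns and Hunt [19] is equivalent to the statement that, for every ε > 0, 3SAT has no $2^{O(m^{1-\varepsilon})}$ algorithm [17, Lemma 2.1]. Unlike ETH [12], it is consistent with the recently announced algorithms.

**Corollary 6.** Under SH, for all constants a > 0 and 0 < ε < 1, neither Shortest Cut Graph nor three-terminal Multiway Cut has an algorithm that runs in time $2^{O(g^a)}n^{O(g^{1-\varepsilon})}$ on instances of genus at most g, for all g ≥ 1.

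*Proof.* We may assume a ≥ 6. Run the reduction above with t = 3 and $g=\max(16,\lceil m^{1/(2a)}\rceil)$. By (3), log Q and log n are $O(m\log g/g+g^5)$. The logarithm of the total running time would be
$$O(g^a+mg^{-\varepsilon}\log g)=O(m^{1-\varepsilon/(3a)}),$$
contradicting SH. ∎
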